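\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Obar}{\overline{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Intersections of adelic divisors: a short proof]{Elliptic surfaces and intersections of adelic divisors: a short proof of non-degeneracy}
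\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mcE\to B$ be a non-isotrivial elliptic surface over a number field. Each section $P$ determines an adelically metrized divisor $\Dbar_P$ on the curve $B$. DeMarco and Mavraki proved that the intersection number $\Dbar_P\cdot\Dbar_Q$ is comparable to the N\'eron-Tate regulator of $P$ and $Q$, uniformly in both sections. We give a short proof of their theorem, which uses neither functional transcendence nor the theory of adelic $\R$-divisors. If the theorem failed, the arithmetic Hodge index inequality would produce a nonzero function $u$ on a disk such that both $u$ and $iu$ solve the equation $(\tau-\bar\tau)\,\partial u/\partial\bar\tau=\bar u$, and this is impossible. We also give a direct deduction of their Bogomolov-type extension of the theorems of Masser-Zannier and Barroero-Capuano.
\end{abstract}

\maketitle

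\section{Introduction}

Let $B$ be a smooth projective curve over a number field $K$, and let $\mcE\to B$ be an elliptic surface over $K$ with zero section $O$. We assume throughout that $\mcE$ is non-isotrivial, so the $j$-invariant of the fiber $E_t$ is a non-constant function of $t$. Write $E$ for the generic fiber, an elliptic curve over $k=\Kbar(B)$. The group $E(k)$ of sections is finitely generated. Its N\'eron-Tate height $\hat h_E$ extends to a positive definite quadratic form on
$$V:=E(k)\otimes\R,$$
with inner product $\langle\cdot,\cdot\rangle_E$. The regulator of a pair $X,Y\in V$ is
$$R(X,Y):=\hat h_E(X)\,\hat h_E(Y)-\langle X,Y\rangle_E^2 .$$

\subsection{The intersection number of two sections}
For $P\in E(k)$, the fiberwise canonical height $t\mapsto\hat h_{E_t}(P_t)$ is the height function of an adelically metrized $\bQ$-divisor $\Dbar_P$ on $B$ \cite{DM:variation}; the definition is recalled in Section \ref{quadratic section}. Two such divisors have an Arakelov-Zhang intersection number \cite{Zhang:adelic}. The purpose of this article is to give a simple proof of the main theorem of DeMarco and Mavraki in \cite{DM:R}.

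\begin{theorem}[{\cite[Theorem 1.1]{DM:R}}]\label{main}
For every non-isotrivial elliptic surface $\mcE\to B$ over a number field, there is a constant $c>0$ such that
$$c\,R(P,Q)\;\le\;\Dbar_P\cdot\Dbar_Q\;\le\;c^{-1}R(P,Q)$$
for all $P,Q\in E(k)$.
\end{theorem}

\noindent
The intersection number extends to a biquadratic form on $V$, and we prove the inequalities for all pairs in $V$.

\subsection{Motivation and context}
The interest of Theorem \ref{main} comes from its consequences for unlikely intersections. Let $\mcE^m$ be the $m$-th fibered power of $\mcE$, restricted to the smooth fibers. Give each fiber $E_t^m$ the height $\hat h(p)=\sum_i\hat h_{E_t}(p_i)$. For $\epsilon\ge0$, let $T_\epsilon$ be the set of $p\in\mcE^m(\Kbar)$ such that $\hat h(p-p')\le\epsilon$ for some algebraic point $p'$ of the same fiber lying in a flat subgroup scheme of codimension at least $2$.

\begin{theorem}[{\cite[Theorem 1.2]{DM:R}}]\label{tube}
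Let $m\ge2$, and let $C\subset\mcE^m$ be an irreducible curve over $\Kbar$ that dominates $B$. For some $\epsilon>0$, the set $C\cap T_\epsilon$ is covered by finitely many flat subgroup schemes of positive codimension.
\end{theorem}

With $\epsilon=0$, this is a theorem of Barroero and Capuano \cite{BC}, which extends the work of Masser and Zannier on simultaneous torsion \cite{MZ1,MZ2}. Those proofs rely on o-minimal point counting and transcendence theory. For a fixed pair of independent sections, the positivity of $\Dbar_P\cdot\Dbar_Q$ follows by combining \cite{DM:variation} with \cite{MZ1,MZ2}. The further content of Theorem \ref{main} is uniformity in the pair, which amounts to positivity for independent \emph{real} combinations of sections.

In \cite{DM:R}, each $X\in V$ is given a semipositive adelic $\R$-divisor $\Dbar_X$, with curvature measure $\omega_X$ on $B(\C)$. If $X$ and $Y$ have height $1$ and $\Dbar_X\cdot\Dbar_Y=0$, the equality case of Moriwaki's Hodge index theorem \cite{Moriwaki} gives $\omega_X=\omega_Y$. The decisive step is to conclude that $X=\pm Y$ \cite[Theorem 1.3]{DM:R}. It uses the separation of holomorphic and antiholomorphic variables of Andr\'e, Corvaja, and Zannier \cite{ACZ}, followed by Bertrand's algebraic independence theorem for elliptic logarithms and their derivatives \cite{Bertrand}. K\"uhne's proof of the relative Bogomolov conjecture for fibered products of elliptic curves \cite{Kuhne} uses the same separation of variables, together with monodromy and the mixed Ax-Schanuel theorem.

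\subsection{Proof strategy}\label{strategy}
We bypass that step by using two relations between curvatures in place of one. The map $X\mapsto\Dbar_X$ is quadratic, and its polarization $\Dbar_{X,Y}$ satisfies
$$\Dbar_X\cdot\Dbar_Y\;=\;-\tfrac12\,(\Dbar_X-\Dbar_Y)^2\;=\;-2\,(\Dbar_{X,Y})^2 .$$
For an orthonormal pair $X,Y$, both classes being squared have degree $0$. Unless $\Dbar_X\cdot\Dbar_Y>0$, the Hodge index inequality forces both to have zero curvature.

Now take the period $\tau$ as a local coordinate on $B(\C)$. If $\xi$ is an elliptic logarithm of $X$, then $\omega_X$ has density $|u_X|^2/\im\tau$, where $u_X$ is the function
\begin{equation}\label{u}
u=\frac{d\xi}{d\tau}-\frac{\xi-\bar\xi}{\tau-\bar\tau}.
\end{equation}
The two relations say that $u_X$ and $u_Y$ have equal length and are perpendicular at each point, so $u_Y=\pm i\,u_X$. But every function \eqref{u} satisfies $(\tau-\bar\tau)\,\partial u/\partial\bar\tau=\bar u$. The left side is $\C$-linear in $u$ and the right side is antilinear, so $u_X=0$.

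Besides classical formulas for local heights, the proof of Theorem \ref{main} quotes two results. One is the inequality of Faltings and Hriljac (Theorem \ref{Hodge}), without its equality case. The other is the theorem of \cite{DM:variation} that constructs $\Dbar_P$ for a single section (Theorem \ref{one section}); it is also the starting point of \cite{DM:R}, and it does not depend on \cite{MZ1,MZ2}.

No result of \cite{DM:R} is used, but several ideas come from there: the quadratic dependence of $\Dbar_P$ on $P$, the passage to $V$, and the reduction to orthonormal pairs \cite[\S\S3, 5, 6]{DM:R}. It is also observed in \cite[\S6]{DM:R} that the vanishing of $\Dbar_X\cdot\Dbar_Y$ spreads to the plane spanned by $X$ and $Y$, although this is not used in the analytic step. The function \eqref{u} is Mok's \emph{verticality} of a section, and its differential equation goes back to Mok and To \cite{Mok,MokTo}; see \cite{MokNg}, and \cite{UU} for a related use of this function. The formula for the curvature can be found in \cite{CDMZ,MokNg}. We include both computations. Our contribution is the observation that this equation, applied to the two relations together, proves the theorem.

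\subsection{Examples}
The relation $\omega_X=\omega_Y$ alone does not suffice for a local argument. The functions $\xi_\pm=\tau^2\pm i$ give
$$u_\pm=2i\im\tau\mp\frac1{\im\tau},$$
so $|u_+|=|u_-|$ although $u_+\ne\pm u_-$. Thus \cite[Theorem 1.3]{DM:R} requires global information about sections. We do not reprove it here.

Non-isotriviality is what allows $\tau$ to serve as a coordinate, and it cannot be dropped. Take $B$ to be the elliptic curve $y^2=x^3-x$ and $\mcE=B\times B$, with sections $P_t=t$ and $Q_t=[i]\,t$. The two quoted results remain true for this surface and its sections of positive height. However, $\Dbar_P=\Dbar_Q$, so $\Dbar_P\cdot\Dbar_Q=0$ while $R(P,Q)>0$.

\subsection{Outline of the article}
Section \ref{intersection section} recalls the intersection pairing and the Hodge index inequality. Section \ref{quadratic section} treats the quadratic map $X\mapsto\Dbar_X$, and Section \ref{curvature section} contains the local argument. Theorems \ref{main} and \ref{tube} are proved in Section \ref{final section}.

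\bigskip
\section{Metrized divisors on curves and arithmetic intersection}\label{intersection section}

In this section, we fix notation and show that a class of degree $0$ with non-negative self-intersection has zero curvature.

\subsection{Notation}
Heights and intersection numbers are normalized by giving each place $v$ of $K$ the weight $r_v=[K_v:\bQ_v]/[K:\bQ]$, so they are unchanged when $K$ is enlarged. We may therefore assume that every point of $E(k)$ is defined over $K(B)$ and that $K$ has a complex place $w$. We fix $w$ and an embedding $K\hookrightarrow\C$ inducing it.

\subsection{Metrized divisors}
A {\bf metrized divisor} $\Dbar=(D,\{g_v\})$ consists of a $\bQ$-divisor $D$ on $B$ over $K$ and functions $g_v=-\frac1n\log\|1\|_v$. Here $nD$ is integral and $\{\|\cdot\|_v\}$ is a continuous adelic metric on $\mathcal O(nD)$. By continuity, $g_v$ is determined by its values outside any finite set. We use the terms {\bf semipositive} and {\bf integrable} as in \cite{Zhang:adelic}; the integrable divisors are the differences of semipositive ones. We call $\Dbar$ {\bf principal} if it is a rational multiple of $(\operatorname{div}f,\{-\log|f|_v\})$ for some $f\in K(B)^*$.

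Let $W$ be the $\bQ$-vector space of integrable metrized divisors modulo principal ones. A class $\Dbar\in W$ has a degree $\deg\Dbar=\deg D\in\bQ$ and a {\bf curvature} $\omega_{\Dbar}$ at $w$. The curvature is a finite signed measure on $B(\C)$ of total mass $\deg\Dbar$. Away from the support of $D$, it is the distribution $\frac1{2\pi}\nabla^2g_w$, where $\nabla^2$ is the Laplacian.

\subsection{Intersection}
The intersection number of \cite{Zhang:adelic} is a symmetric bilinear map $W\times W\to\R$. For a smooth real function $\phi$ on $B(\C)$, let $\Obar_\phi$ be the zero divisor with $g_w=\phi$ and $g_v=0$ for $v\ne w$. It is integrable, and the definition of the pairing gives
\begin{equation}\label{test}
\Dbar\cdot\Obar_\phi=r_w\int_{B(\C)}\phi\;d\omega_{\Dbar}.
\end{equation}

The following inequality is due to Faltings \cite{Faltings} and Hriljac \cite{Hriljac}. It passes to adelic metrics by taking limits, and it is the case of dimension $1$ of the inequality in the main theorem of \cite{YZ}.

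\begin{theorem}[Hodge index inequality]\label{Hodge}
If $\Mbar\in W$ has degree $0$, then $\Mbar^2\le0$.
\end{theorem}

We extend the degree, the curvature, and the intersection number by linearity to the abstract tensor product $W_\R:=W\otimes_\bQ\R$. Formula \eqref{test} then holds for all $\Dbar\in W_\R$. The next lemma follows by perturbing the metric, in the manner of Szpiro, Ullmo, and Zhang \cite{SUZ}.

\begin{lemma}\label{flat}
If $\Mbar\in W_\R$ has degree $0$ and $\Mbar^2\ge0$, then $\omega_{\Mbar}=0$.
\end{lemma}

\begin{proof}
The degree takes rational values on $W$, so $\Mbar$ is a real linear combination of elements of $W$ of degree $0$. Fix a smooth function $\phi$ and $s\in\bQ$. Approximating the coefficients of $\Mbar$ by rational numbers, we obtain $(\Mbar+s\,\Obar_\phi)^2\le0$ from Theorem \ref{Hodge}. Hence
$$2s\;\Mbar\cdot\Obar_\phi+s^2\,(\Obar_\phi)^2\le0 .$$
Taking $s$ small and of either sign shows that $\Mbar\cdot\Obar_\phi=0$. As $\phi$ is arbitrary, \eqref{test} gives $\omega_{\Mbar}=0$.
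\end{proof}

\bigskip
\section{A quadratic map on $E(k)\otimes\R$}\label{quadratic section}

In this section, we recall the definition of $\Dbar_P$ and derive the identities announced in \S\ref{strategy}.

\subsection{Local heights}
Let $\hat\lambda$ be the N\'eron local height on an elliptic curve over a field with an absolute value $|\cdot|$, normalized as in \cite[Theorem VI.1.1]{Silverman:Advanced}. Choose a Weierstrass equation, with discriminant $\Delta$ and division polynomials $\psi_n$. The function $\hat\lambda$ is even, and it satisfies the classical identities
\begin{align}
\hat\lambda(nP)&=n^2\hat\lambda(P)-\log|\psi_n(P)|+\tfrac{n^2-1}{12}\log|\Delta|,\label{multiple}\\
\hat\lambda(P+Q)+\hat\lambda(P-Q)&=2\hat\lambda(P)+2\hat\lambda(Q)-\log|x(P)-x(Q)|+\tfrac16\log|\Delta|,\label{quasi}
\end{align}
whenever no argument of $\hat\lambda$ is $O$; see \cite[Chapter VI and Exercises 6.3, 6.4]{Silverman:Advanced}.

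\subsection{The metrized divisor of a section}
Put $\Dbar_O=0$. For $P\ne O$ in $E(k)$, define $\Dbar_P=(D_P,\{g_{P,v}\})$ by
$$D_P=\sum_{\gamma\in B(\Kbar)}\hat\lambda_{E,\ord_\gamma}(P)\,[\gamma],\qquad g_{P,v}(t)=\hat\lambda_{E_t,v}(P_t).$$
The following theorem builds on work of Tate and Silverman on the variation of the canonical height.

\begin{theorem}[{\cite[Theorem 1.1 and \S4]{DM:variation}}]\label{one section}
If $\hat h_E(P)>0$, then $\Dbar_P$ is a semipositive metrized divisor of degree $\hat h_E(P)$, and $\Dbar_P\cdot\Dbar_P=0$. Its height at $t\in B(\Kbar)$ is $\hat h_{E_t}(P_t)$ whenever $E_t$ is smooth.
\end{theorem}

\subsection{Bilinearity}

\begin{proposition}\label{quadratic}
There is a symmetric $\R$-bilinear map $(X,Y)\mapsto\Dbar_{X,Y}$ from $V\times V$ to $W_\R$ such that $\Dbar_{P,P}=\Dbar_P$ for all $P\in E(k)$. Writing $\Dbar_X:=\Dbar_{X,X}$, we have, for all $X,Y\in V$,
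\begin{enumerate}
\item $\deg\Dbar_{X,Y}=\langle X,Y\rangle_E$;
\item $\Dbar_X\cdot\Dbar_X=\Dbar_X\cdot\Dbar_{X,Y}=0$; and
\item $\Dbar_X\cdot\Dbar_Y=-\frac12(\Dbar_X-\Dbar_Y)^2=-2\,(\Dbar_{X,Y})^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a Weierstrass equation over $K(B)$. Apply \eqref{multiple} and \eqref{quasi} to $E$ at the places $\ord_\gamma$, and to $E_t$ at the places $v$, for $t$ outside a finite set. The logarithmic terms form principal metrized divisors. Modulo these, we get
\begin{equation}\label{parallelogram}
\Dbar_{nP}=n^2\Dbar_P\qquad\text{and}\qquad\Dbar_{P+Q}+\Dbar_{P-Q}=2\Dbar_P+2\Dbar_Q,
\end{equation}
each valid when none of its subscripts is $O$.

If $P\neq O$ is torsion, choose $n>1$ with $nP=P$; the first relation shows that $\Dbar_P$ is principal. Thus every $\Dbar_P$ defines a class in $W$, and $\Dbar_{2P}=4\Dbar_P$ holds in $W$ for all $P$. Together with $\Dbar_{-P}=\Dbar_P$, this gives the second relation of \eqref{parallelogram} in the excluded cases $P=O$, $Q=O$, and $P=\pm Q$. So the parallelogram law holds on all of $E(k)$. As for any map from an abelian group to a $\bQ$-vector space, it follows that
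$$\Dbar_{P,Q}:=\tfrac12\left(\Dbar_{P+Q}-\Dbar_P-\Dbar_Q\right)$$
is additive in each variable, with $\Dbar_{P,P}=\Dbar_P$. We extend it $\R$-bilinearly to $V$. Statement (1) follows by polarizing $\deg\Dbar_P=\hat h_E(P)$.

The function $X\mapsto\Dbar_X\cdot\Dbar_X$ is a polynomial on $V$. By Theorem \ref{one section}, it vanishes on the lattice $E(k)/E(k)_{\rm tors}$, so it vanishes identically. This gives the first equality in (3). It also gives
$$\left(\Dbar_X+2s\,\Dbar_{X,Y}+s^2\,\Dbar_Y\right)^2=(\Dbar_{X+sY})^2=0$$
for all $s\in\R$. The coefficients of $1$ and $s$ yield (2), and the coefficient of $s^2$ yields the rest of (3).
\end{proof}

\bigskip
\section{Two relations between curvature measures}\label{curvature section}

Write $\omega_X$ and $\omega_{X,Y}$ for the curvatures of $\Dbar_X$ and $\Dbar_{X,Y}$. These measures have no atoms, because they are linear combinations of the positive measures $\omega_P$, $P\in E(k)$, which have continuous local potentials. This section is devoted to the following statement.

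\begin{proposition}\label{rigidity}
If $X,Y\in V$ satisfy $\omega_X=\omega_Y$ and $\omega_{X,Y}=0$, then $X=0$.
\end{proposition}

\subsection{The period as a coordinate}
Let $S\subset B(\C)$ be the set of points where the fiber is smooth and the map $t\mapsto j(E_t)$ is unramified. Its complement is finite, since $\mcE$ is non-isotrivial. Near a point of $S$, the family is isomorphic to $\C/(\bZ+\bZ\tau(t))$ for a holomorphic function $\tau$ with $\im\tau>0$. As $j(E_t)$ is a holomorphic function of $\tau(t)$, we have $d\tau\ne0$. So $S$ is covered by disks $U$ on which $\tau$ is a coordinate.

On such a disk, a section $P$ lifts to a holomorphic function $\xi\colon U\to\C$, unique up to adding an element of $\bZ+\bZ\tau$. Set
$$u_P:=\xi'-\frac{\xi-\bar\xi}{\tau-\bar\tau}=\xi'-\frac{\im\xi}{\im\tau},\qquad\text{where }\xi'=\frac{d\xi}{d\tau}.$$
This expression is $\R$-linear in $\xi$, and it vanishes for $\xi=1$ and $\xi=\tau$. Hence $u_P$ is independent of the lift and additive in $P$. It therefore extends to an $\R$-linear map $X\mapsto u_X$ from $V$ to the smooth complex-valued functions on $U$. Let $dA$ be Lebesgue measure in the coordinate $\tau$.

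\begin{lemma}[compare \cite{MokTo,CDMZ,MokNg}]\label{local}
For all $X,Y\in V$, the following hold on $U$:
\begin{align}
(\tau-\bar\tau)\,\frac{\partial u_X}{\partial\bar\tau}&=\overline{u_X},\label{PDE}\\
\omega_{X,Y}&=\frac{\re(u_X\overline{u_Y})}{\im\tau}\,dA.\label{density}
\end{align}
\end{lemma}

\begin{proof}
Both sides of \eqref{PDE} are $\R$-linear in $X$, and both sides of \eqref{density} are symmetric and $\R$-bilinear. So we may take $X=Y=P$, a non-torsion section with lift $\xi$. Differentiating the definition of $u_P$ gives
$$\frac{\partial u_P}{\partial\bar\tau}=\frac{\overline{\xi'}}{\tau-\bar\tau}-\frac{\xi-\bar\xi}{(\tau-\bar\tau)^2}=\frac{\overline{u_P}}{\tau-\bar\tau},$$
which is \eqref{PDE}.

By \cite[Theorem VI.3.4]{Silverman:Advanced}, the local height on $\C/(\bZ+\bZ\tau)$ is
$$\hat\lambda(z)=\pi\,\frac{(\im z)^2}{\im\tau}-\log|\theta(z,\tau)|,$$
where, with $q=e^{2\pi i\tau}$,
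$$\theta(z,\tau)=e^{\pi i\tau/6}\,(e^{\pi iz}-e^{-\pi iz})\prod_{n\ge1}(1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz}).$$
The function $\log|\theta(\xi(\tau),\tau)|$ is harmonic away from the finitely many points where $P_t=O_t$, and $\omega_P$ gives no mass to finite sets. Thus $\omega_P=\frac12\nabla^2(f^2/g)\,dA$ for the harmonic functions $f=\im\xi$ and $g=\im\tau$. Their gradients are $\nabla f=(\im\xi',\re\xi')$ and $\nabla g=(0,1)$, so the chain rule gives
$$\frac12\,\nabla^2\Big(\frac{f^2}{g}\Big)=\frac1g\,\Big|\nabla f-\frac fg\,\nabla g\Big|^2=\frac{|u_P|^2}{\im\tau}.$$
This proves \eqref{density}.
\end{proof}

\subsection{Proof of Proposition \ref{rigidity}}
Suppose that $X\ne0$. The measure $\omega_X$ has no atoms and has total mass $\hat h_E(X)>0$, so its restriction to $S$ is nonzero. By \eqref{density}, we can find a disk $U$ as above on which $u_X$ has no zeros. Again by \eqref{density}, the hypotheses say that
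$$|u_Y|=|u_X|\qquad\text{and}\qquad\re(u_X\overline{u_Y})=0$$
on $U$. The continuous function $u_Y/u_X$ thus takes values in $\{i,-i\}$, so it is a constant $\zeta=\pm i$. Applying \eqref{PDE} to $X$ and then to $Y$, we find
$$\zeta\,\overline{u_X}=(\tau-\bar\tau)\,\frac{\partial(\zeta u_X)}{\partial\bar\tau}=\overline{\zeta u_X}=-\zeta\,\overline{u_X}.$$
Hence $u_X=0$ on $U$, a contradiction. \qed

\bigskip
\section{Proofs of the main theorems}\label{final section}

\subsection{Proof of Theorem \ref{main}}
Put $F(X,Y)=\Dbar_X\cdot\Dbar_Y$ for $X,Y\in V$. Expanding $\Dbar_{bY+sX}$ and using Proposition \ref{quadratic}(2), we get
$$F(aX,\,bY+sX)=a^2b^2\,F(X,Y)$$
for all $a,b,s\in\R$. The regulator $R$ obeys the same rule. So $F$ and $R$ both vanish on linearly dependent pairs, and on independent pairs the ratio $F/R$ is unchanged by Gram-Schmidt orthonormalization. The orthonormal pairs form a compact set, on which $R=1$ and $F$ is continuous. It is therefore enough to show that $F(X,Y)>0$ for each orthonormal pair.

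Suppose that $X,Y$ are orthonormal and $F(X,Y)\le0$. By parts (1) and (3) of Proposition \ref{quadratic}, the classes $\Dbar_X-\Dbar_Y$ and $\Dbar_{X,Y}$ have degree $0$ and non-negative self-intersection. Lemma \ref{flat} gives $\omega_X=\omega_Y$ and $\omega_{X,Y}=0$. Then $X=0$ by Proposition \ref{rigidity}, contradicting $\hat h_E(X)=1$. \qed

\subsection{Proof of Theorem \ref{tube}}
This deduction uses three further standard facts.
\begin{enumerate}
\item[(a)] A flat subgroup scheme of $\mcE^m$ of codimension at least $2$ satisfies two independent relations $\sum_ia_ip_i=O$ with $a\in\bZ^m$. Any one nontrivial relation of this form defines a flat subgroup scheme of codimension $1$. See \cite[Lemma 2.2]{BC}.
\item[(b)] Let $h$ be a Weil height on $B$ of degree $1$, and let $P\in E(k)$. Then $\hat h_{E_t}(P_t)$ is bounded on sets where $h(t)$ is bounded, and $\hat h_{E_t}(P_t)/h(t)\to\hat h_E(P)$ as $h(t)\to\infty$ \cite[Theorems A and B]{Silverman:specialization}.
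\item[(c)] If $\Dbar$ is semipositive of positive degree and the points $t_n\in B(\Kbar)$ are distinct, then $\liminf_n h_{\Dbar}(t_n)\ge\Dbar^2/(2\deg\Dbar)$, where $h_{\Dbar}$ is the height function of $\Dbar$ \cite[Theorem 1.10]{Zhang:adelic}.
\end{enumerate}

By (a), it suffices to find finitely many nontrivial relations such that each point of $C\cap T_\epsilon$ satisfies one of them. After a base change to the smooth projective model of $C$, we may assume that $C$ is a section $(P_1,\dots,P_m)$. If the $P_i$ are dependent, one relation holds on all of $C$. So assume that they are independent, and let $V_0\subset V$ be their span. For $X=\sum_ix_iP_i\in V_0$, put $|X|^2=\sum_ix_i^2$ and
$$H_t(X)=\hat h_{E_t}\Big(\sum_ix_iP_{i,t}\Big),$$
computed in $E_t(\Kbar)\otimes\R$. Each $H_t$ is a positive semidefinite quadratic form on $V_0$.

Let $Z_\epsilon$ be the set of $t$ with $(P_{1,t},\dots,P_{m,t})\in T_\epsilon$. For $t\in Z_\epsilon$, choose $p'$ as in the definition of $T_\epsilon$. Two independent relations satisfied by $p'$ span a plane in $V_0$. On this plane, the Cauchy-Schwarz inequality gives
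\begin{equation}\label{plane}
H_t(X)=\hat h_{E_t}\Big(\sum_ix_i(P_{i,t}-p_i')\Big)\le\epsilon\,|X|^2.
\end{equation}

Suppose that $Z_\epsilon$ is infinite for every $\epsilon>0$. Then there are distinct points $t_n$ and pairs $X_n,Y_n\in V_0$, orthonormal for $|\cdot|$, with $H_{t_n}(X_n)+H_{t_n}(Y_n)\to0$. By (b) and polarization, $H_t/h(t)$ converges to the positive definite form $\hat h_E$ as $h(t)\to\infty$. So the heights $h(t_n)$ are bounded, and by (b) the forms $H_{t_n}$ are bounded too. Passing to a subsequence, we have $H_{t_n}\to H$, $X_n\to X$, and $Y_n\to Y$. Here $X$ and $Y$ are independent and $H(X)=H(Y)=0$.

For nonzero $P,Q\in\bigoplus_i\bZ P_i$, apply (c) to $\Dbar_P+\Dbar_Q$. With Theorems \ref{one section} and \ref{main}, this gives
$$\big(H(P)+H(Q)\big)\big(\hat h_E(P)+\hat h_E(Q)\big)\;\ge\;\Dbar_P\cdot\Dbar_Q\;\ge\;c\,R(P,Q).$$
The outer terms are continuous and homogeneous of degree $4$ in $(P,Q)$, so the inequality between them holds on all of $V_0\times V_0$. At $(X,Y)$ it reads $0\ge c\,R(X,Y)$, which is false.

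Thus $Z_\epsilon$ is finite for some $\epsilon>0$. If $t\in Z_\epsilon$ and the points $P_{i,t}$ are independent, then $H_t$ is positive definite, so \eqref{plane} excludes $t$ once $\epsilon$ is small enough. After decreasing $\epsilon$, each of the finitely many remaining points of $C\cap T_\epsilon$ satisfies a nontrivial relation. \qed

\bigskip
\end{document}
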